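# An effective Enriques criterion for quasi-projective surfaces

Claude

*Autonomous unpublished manuscript*

**Contents**

- §1 Introduction and Statement of Results
- §2 Glossary of notation and conventions
- §3 The root of the first pluricanonical form
- §4 Counting characters
- §5 Fixed curves
- §6 $m\ge 20$
- §7 $m=16$
- §8 Proof of (1.1) and corollaries
- §9 Surfaces with few pluricanonical forms
- References

## §1 Introduction and Statement of Results

By a theorem of Castelnuovo and Enriques, a smooth projective surface is ruled iff $|12K|$ is empty. Thus one linear series decides whether the surface is covered by rational curves. Here we find the corresponding test for open surfaces. We work over $\mathbb C$.

Write a smooth quasi-projective variety as $U=X\setminus D$, with $X$ smooth and projective and $D$ a simple normal crossings divisor. The log plurigenera $P_m(U)=h^0(X,m(K_X+D))$ are invariants of $U$. As in [KM99], $U$ is **dominated by images of $\mathbb A^1$** if its general point lies in the image of a non-constant morphism $\mathbb A^1\to U$. Our starting point is:

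**1.0 Theorem (Keel–McKernan [KM99, (1.1)]).** *Let $U$ be smooth and quasi-projective, with $\dim U\le 2$. Then $U$ is dominated by images of $\mathbb A^1$ iff $P_m(U)=0$ for every $m>0$.*

This criterion involves infinitely many linear series. Our main result replaces it by a finite one, with the best possible constants.

**1.1 Theorem.** *Let $U$ be smooth and quasi-projective, with $\dim U\le 2$. The following are equivalent:*

1. *$U$ is dominated by images of $\mathbb A^1$.*
2. *$P_m(U)=0$ for $1\le m\le 19$.*
3. *$P_N(U)=0$, where $N=2^3\cdot3^2\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19=116396280$.*

*Both constants are optimal. There is a surface with $P_1=\dots=P_{18}=0$ and $P_{19}=1$, and a positive integer can replace $N$ in (3) iff it is a multiple of $N$.*

The problem of finding the least integer as in (3) goes back to Kuramoto [Ku81] and Tsunoda [Ts83]; see the introduction to [Ko08]. Several special cases were known.

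- For affine surfaces, $P_{12}$ suffices [Ts83]. For open subsets of irrational ruled surfaces, $P_2$ suffices [Ko17].
- In log Kodaira dimension zero, the question is about the index of a Calabi–Yau surface. Tsunoda bounded this by $66$. For klt surfaces, work of Zhang [Zh91] and Blache [Bl95] gave the bound $21$, and Esser, Totaro and Wang [ETW22] showed that the maximum is $19$.
- In log general type, the boundedness theorems of [Al94] and [HMX14] show that some universal bound exists, but give no usable value.

Thus the main content of (1.1) concerns rational surfaces of log general type with disconnected boundary. Our proof treats all cases together and uses none of these results.

In another direction, Chen and Tseng [CT26] have proved the log bend and break conjecture of [KM99]. Together with the log abundance theorem announced in [Op26], this extends (1.0) to every dimension. It does not say which plurigenera must be tested.

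There is also a version of (1.1) for singular surfaces and fractional boundaries. A coefficient is **standard** if it is $1$, or $1-1/k$ for a positive integer $k$.

**1.2 Theorem.** *Let $(S,\Delta)$ be a projective log canonical surface pair with standard coefficients, such that $K_S+\Delta$ is pseudo-effective. Then $H^0(S,\lfloor m(K_S+\Delta)\rfloor)\ne0$ for some $1\le m\le66$. If $\Delta$ is reduced (possibly empty), this holds for some $1\le m\le19$. Both bounds are optimal.*

In particular, every normal stable surface has a non-zero $m$-canonical form for some $1\le m\le19$. We also obtain an effective form of [KM99, (1.5)]:

**1.3 Corollary.** *Let $(S,\Delta)$ be a projective log canonical surface pair with standard coefficients. If $|\lfloor m(K_S+\Delta)\rfloor|$ is empty for $1\le m\le66$, then $S$ is covered by $(K_S+\Delta)$-negative rational curves.*

Zhu's log Castelnuovo criterion [Zhu14] becomes a finite test as well:

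**1.4 Corollary.** *Let $U=X\setminus D$ be a surface as above. Two general points of $U$ lie on an image of $\mathbb A^1$ iff $P_1(U)=\dots=P_{19}(U)=0$ and $H^0(X,S^{12}\Omega^1_X(\log D))=0$.*

We prove nothing in dimension three or more. There the optimal constant would bound the index of klt Calabi–Yau varieties, whose maximum is only conjectured [ETW22].

### Outline of the proof of (1.1)

The rational curves are supplied by (1.0), so the task is to bound the least $m$ with $P_m(U)\neq0$. Take a non-zero log $m$-canonical form and extract its $m$-th root $\theta$. This is a 2-form on a surface $W$, on which a cyclic group $G$ of order $m$ acts.

The basic observation is that another eigenform on $W$, multiplied by a suitable power of $\theta$, descends to a log pluricanonical form on $U$ of smaller weight. So the minimality of $m$ forces all holomorphic 2-forms on $W$ to have the same character. Noether's formula then gives $m\le66$ (§3).

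The same observation applies to forms with poles along the curves where $G$ does not act freely. This controls the topology of those curves, and for large $m$ it implies that $H^2(W,\mathbb Q)$ contains the regular representation of $G$. We obtain $m\le22$ (§4). The Lefschetz formulas exclude $m=20,21,22$ (§5–6). For (1.1.3) we must also treat $m=16$ (§7). The examples are in §9.

Studying a cyclic cover one character at a time is a standard method, see [EV92]. In Kodaira dimension zero, bounding $\varphi(m)$ by a Betti number of the cover is also classical, see [Ni79] and [Ts83]. The point here is that minimality of $m$ can replace triviality of the canonical class.

## §2 Glossary of notation and conventions

We write $\varphi$ for Euler's function and $e(\cdot)$ for the topological Euler characteristic. A **nodal curve** is a reduced curve with at worst nodes; it may be disconnected or empty. The fixed locus of an automorphism $g$ of $Y$ is $Y^g$. Groups act on forms and on cohomology by pullback.

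A **divisor** of the function field of a surface means a prime divisor on some smooth model. If $\eta$ is a non-zero rational $i$-canonical form, its **log order** along a divisor $E$ is the integer
$$\ell_E(\eta)=i+\operatorname{ord}_E(\eta).$$

**2.1 Properties of the log order.** The following are standard.

1. $\ell_E(\eta\eta')=\ell_E(\eta)+\ell_E(\eta')$.
2. In a finite extension of function fields, let $F$ lie over $E$ with ramification index $r(F)$. Then $\ell_F(\eta)=r(F)\ell_E(\eta)$. In a Galois extension, $r(F)$ is the order of the subgroup fixing $F$ pointwise.
3. Let $\Gamma$ be a nodal curve on a smooth projective surface $Y$, and let $a(F,\Gamma)\ge0$ be the log discrepancy of $F$. If $\eta\in H^0(i(K_Y+\Gamma))$, then $\ell_F(\eta)\ge i\,a(F,\Gamma)$. Equality holds if $\eta$ is a generator at the generic point of the centre of $F$.
4. If $a(F,\Gamma)=0$, then $F$ is a component of $\Gamma$ or lies over a node. Also $a(F,\emptyset)\ge 1$, with equality only if $F$ is a curve on $Y$.

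**2.2 Lefschetz formulas** (see [AS68]). Let $g\ne1$ be an automorphism of finite order of a smooth projective surface $Y$. Then $Y^g$ is a disjoint union of points $x$ and smooth curves $R$, and
$$\sum_j(-1)^j\operatorname{tr}\big(g\,|\,H^j(Y,\mathbb Q)\big)=e(Y^g),\tag{2.2.1}$$
$$\sum_j(-1)^j\operatorname{tr}\big(g\,|\,H^j(\mathcal O_Y)\big)=\sum_x\frac1{(1-\lambda_1)(1-\lambda_2)}+\sum_R\left(\frac{\chi(\mathcal O_R)}{1-\nu}-\frac{\nu R^2}{(1-\nu)^2}\right).\tag{2.2.2}$$
Here $\lambda_1,\lambda_2$ are the eigenvalues of $dg$ at $x$, and $\nu$ is its eigenvalue on the normal bundle of $R$.

For the classification of surfaces, and for elliptic fibrations, we refer to [BHPV04].

## §3 The root of the first pluricanonical form

**3.0 Notation.** Let $X$ be a smooth projective surface. Let $\Delta=\sum(1-c_E)E$ have simple normal crossings support and standard coefficients, the sum being over all curves $E\subset X$. Thus each $c_E$ is zero or the reciprocal of a positive integer. Put
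$$V_i=H^0(X,\lfloor i(K_X+\Delta)\rfloor).$$
A non-zero rational $i$-canonical form $\eta$ lies in $V_i$ iff $\ell_E(\eta)\ge ic_E$ for every curve $E\subset X$.

**We assume some $V_i$, $i>0$, is non-zero. We let $m$ be the least such $i$, and fix $0\ne\omega\in V_m$.**

Write $\omega=u\alpha^m$, with $\alpha$ a rational 2-form and $u\in\mathbb C(X)$. If $u=v^d$ for some $d>1$ dividing $m$, then $v\alpha^{m/d}\in V_{m/d}$, which is impossible. Hence $L=\mathbb C(X)(u^{1/m})$ is a Galois extension whose group $G$ is cyclic of order $m$.

Set $\theta=u^{1/m}\alpha$. Then $\theta^m=\omega$, and $G$ acts on $\theta$ by a faithful character $\epsilon$. Every character of $G$ is $\epsilon^{1-i}$ for a unique $1\le i\le m$. The trivial character corresponds to $i=1$, and $\epsilon$ to $i=m$.

If $\ell_E(\omega)=m$, we may choose $\alpha$ so that $u$ is a unit along $E$. So for $F$ over $E$,
$$\ell_E(\omega)=m\quad\Longrightarrow\quad r(F)=1\ \text{ and }\ \ell_F(\theta)=1.\tag{3.0.1}$$

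**3.1 Lemma.** *Let $\xi\ne0$ be a rational 2-form of $L$ with character $\epsilon^{1-i}$, where $1\le i\le m$. Suppose that, for each divisor $F$ of $L$ lying over a curve $E\subset X$, we have $\ell_F(\xi)\ge0$ and at least one of the following:*

1. *$c_E=0$,*
2. *$\ell_F(\xi)>0$,*
3. *$i\ge2$ and $\ell_E(\omega)>mc_E$.*

*Then $i=m$.*

*Proof.* The form $\eta=\xi\theta^{i-1}$ is invariant, so it is a rational $i$-canonical form on $X$. By (2.1),
$$\ell_E(\eta)=\frac{\ell_F(\xi)}{r(F)}+\frac{i-1}{m}\,\ell_E(\omega)\ \ge\ (i-1)c_E .$$
If $c_E=0$, this says $\ell_E(\eta)\ge ic_E$. If $c_E=1/k$, the inequality is strict, by (2) or (3). The integer $k\ell_E(\eta)$ then exceeds $i-1$, so again $\ell_E(\eta)\ge ic_E$. Thus $\eta\in V_i$, and $i=m$ by minimality. ∎

For a $G$-invariant nodal curve $\Gamma$ on a smooth projective $G$-model $Y$ of $L$, put
$$M(\Gamma)=H^0(K_Y+\Gamma)/H^0(K_Y),\qquad Q(\Gamma)=\operatorname{coker}\big(H^1(Y,\mathbb Q)\to H^1(\Gamma,\mathbb Q)\big).$$

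**3.2 Lemma.** *Suppose $\varphi(m)>2$, and that no character other than $1$ and $\epsilon$ occurs in $M(\Gamma)$. Then $G$ acts trivially on $M(\Gamma)$ and on $Q(\Gamma)$.*

*Proof.* The space $Q=Q(\Gamma)$ is a mixed Hodge structure whose types are among $(0,0),(1,0),(0,1)$. In particular, its Hodge filtration satisfies $\mathcal F^1\cap\overline{\mathcal F^1}=0$. As $\Gamma$ is nodal,
$$Q_{\mathbb C}/\mathcal F^1=\operatorname{coker}\big(H^1(\mathcal O_Y)\to H^1(\mathcal O_\Gamma)\big)=\ker\big(H^2(\mathcal O_Y(-\Gamma))\to H^2(\mathcal O_Y)\big).$$
By Serre duality this is $M(\Gamma)^\vee$.

So $Q_{\mathbb C}$ embeds in the sum of $M(\Gamma)^\vee$ and its conjugate, and its characters are among $1,\epsilon,\bar\epsilon$. A rational representation containing one faithful character contains all $\varphi(m)>2$ of them. Hence $G$ acts trivially on $Q_{\mathbb C}$, and so on its quotient $M(\Gamma)^\vee$. ∎

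**3.3 Proposition.** *Suppose $\varphi(m)>2$. Then on any smooth projective model of $L$, the form $\theta$ is holomorphic and every holomorphic 2-form has character $\epsilon$.*

*Proof.* Choose a smooth projective $G$-model $Y$ on which the divisor of $\theta$ has normal crossings. By (2.1.3), applied to the support of $\Delta$, all log orders of $\omega$ are non-negative. The same then holds for $\theta$. So the polar divisor $\Gamma$ of $\theta$ is a nodal curve. Moreover $\theta$ generates $K_Y+\Gamma$ at the generic points and at the nodes of $\Gamma$.

Let $\xi\in H^0(K_Y+\Gamma)$ be an eigenform, and let $F$ lie over a curve $E\subset X$. If $\ell_F(\xi)=0$, then $a(F,\Gamma)=0$, and so $\ell_F(\theta)=0$ by (2.1.3–4). Thus $\ell_E(\omega)=0$, which forces $c_E=0$. By (3.1), $\xi$ has character $\epsilon$.

Now (3.2) gives $M(\Gamma)=0$, so $\theta$ is holomorphic. Both assertions are birationally invariant. ∎

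**3.4 Notation.** When $\varphi(m)>2$, the field $L$ has a unique minimal model $W$, by (3.3), and $G$ acts on it biregularly. We put
$$K=K_W,\qquad p=p_g(W)\ge1,\qquad q=q(W),$$
and let $C\in|K|$ be the divisor of $\theta$. We have $K^2\ge0$ and $\chi(\mathcal O_W)\ge0$. Noether's formula reads
$$e(W)=12(1-q+p)-K^2,\qquad b_2(W)=10+12p-8q-K^2.\tag{3.4.1}$$

**3.5 Corollary.** *$\varphi(m)\le20$. In particular $m\le66$.*

*Proof.* We may assume $\varphi(m)>2$. By (3.3), $\epsilon$ occurs at least $p$ times in $H^2(W,\mathbb C)$, and hence so does every faithful character. There is also an invariant ample class. Thus $\varphi(m)p+1\le10+12p$, and so $\varphi(m)\le21$. Finally, $\varphi(m)$ is even. ∎

## §4 Counting characters

**Throughout §4–7 we assume that $\Delta=D$ is reduced, and that $m=16$ or $m\ge20$.** In particular each $c_E$ is $0$ or $1$, and $\varphi(m)\ge8$.

**4.1 Lemma.** *Let $\Gamma\subset W$ be a $G$-invariant nodal curve. Suppose each component of $\Gamma$ either lies in $C$, or is fixed pointwise by some $g\ne1$. Then $G$ acts trivially on $M(\Gamma)$ and on $Q(\Gamma)$.*

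*Proof.* Let $\xi\in H^0(K+\Gamma)$ be an eigenform with non-trivial character, so that $i\ge2$. We check the hypothesis of (3.1).

Suppose (3.1.1) and (3.1.3) both fail for $F$. Then $\ell_E(\omega)=m$, so $r(F)=1$ and $\ell_F(\theta)=1$ by (3.0.1). As $\theta$ is holomorphic, (2.1.3–4) show that $F$ is a curve on $W$, not contained in $C$. No $g\ne1$ fixes it pointwise. So $F$ is not a component of $\Gamma$, and $\ell_F(\xi)>0$.

Thus $\xi$ has character $\epsilon$, and (3.2) applies. ∎

**4.2 Proposition.** *We have $q=0$ and*
$$(m-13)p+K^2\le9.$$
*Furthermore $H^2(W,\mathbb Q)\cong\mathbb Q[G]\oplus T$ for some representation $T$.*

*Proof.* For a $G$-variety $Z$ and a character $\psi$, let $e_\psi(Z)$ be the multiplicity of $\psi$ in $\sum_j(-1)^jH^j_c(Z,\mathbb C)$. This is additive in $Z$. Let $h_\psi$ be the multiplicity of $\psi$ in $H^1(W,\mathbb C)$. By hard Lefschetz, it is also the multiplicity in $H^3(W,\mathbb C)$.

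Put $\Sigma=\bigcup_{g\ne1}W^g$. Since $G$ acts freely on $W\setminus\Sigma$, the number $k=e_\psi(W\setminus\Sigma)$ does not depend on $\psi$. Thus
$$e_\psi(W)=k+e_\psi(\Sigma).$$

We first bound $k$ from below. Stratify $\Sigma$ by stabilisers. A non-trivial subgroup acts trivially on each stratum, so $e_\epsilon(\Sigma)=0$. Writing $h=h_\epsilon$, we get from (3.3)
$$k=e_\epsilon(W)\ge p-2h.\tag{4.2.1}$$

Next, the stabiliser of any point acts diagonally in suitable local coordinates, and there $\Sigma$ is contained in the axes. So $\Sigma$ is the union of a nodal curve and a finite set. By (4.1), the map $H^1(W,\mathbb C)\to H^1(\Sigma,\mathbb C)$ is surjective on $\psi$-eigenspaces for $\psi\ne1$. Hence
$$e_\psi(W)\ge k-h_\psi\qquad(\psi\ne1).\tag{4.2.2}$$

The trivial character occurs in $H^0$, $H^2$ and $H^4$, so $e_1(W)\ge3-2h_1$. Summing over all characters gives
$$e(W)\ge(m-1)k+3-4q.$$
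Together with (3.4.1) and (4.2.1), this yields
$$(m-13)p+8q+K^2\le9+2(m-1)h.\tag{4.2.3}$$

Suppose $h>0$. Each faithful character occurs $h$ times in $H^1$, so $q\ge\varphi(m)h/2\ge4h$. As $\chi(\mathcal O_W)\ge0$, we also have $p\ge q-1\ge3h$. Then (4.2.3) gives $(m-5)h\le9$, a contradiction.

So $h=0$. Since $(m-13)p\ge3$, (4.2.3) now gives $q=0$ and the stated inequality.

Finally, (4.2.1–2) show that every non-trivial character occurs in $H^2(W,\mathbb C)$. The trivial character occurs too. ∎

By (2.2.1) and (4.2), for every $g\ne1$ we have
$$e(W^g)=2+\operatorname{tr}(g\,|\,T).\tag{4.3}$$

## §5 Fixed curves

Here we collect what is needed to apply (2.2.2). We begin by removing the properly elliptic case.

**5.1 Lemma.** *$W$ is a K3 surface or a surface of general type.*

*Proof.* Since $q=0$ and $p>0$, we need only exclude $\kappa(W)=1$. In that case there is a $G$-equivariant elliptic fibration $f:W\to\mathbb P^1$.

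We recall some standard facts. The line bundle $\mathcal L=(R^1f_*\mathcal O_W)^{-1}$ has degree $p+1$, and $f_*K=K_{\mathbb P^1}\otimes\mathcal L$. The minimal Weierstrass model of the Jacobian fibration is given by sections $g_2\in H^0(\mathcal L^4)$ and $g_3\in H^0(\mathcal L^6)$. These are canonically attached to $f$, so they are $G$-invariant. By minimality, there is no point where $\operatorname{ord}g_2\ge4$ and $\operatorname{ord}g_3\ge6$.

Suppose $p\ge2$. Then $H^0(K)$ embeds the base, and $G$ acts on this space by the scalar $\epsilon$. So $G$ acts trivially on the base, and by $\epsilon$ on $\mathcal L$. Invariance gives $g_2=g_3=0$, which is absurd.

So $p=1$, and $C=\sum(m_j-1)F_j$, where the $m_jF_j$ are the multiple fibres. There is at least one, as $\kappa(W)=1$. The curve $\Gamma=\sum F_j$ is nodal, and $M(\Gamma)$ is dual to $\bigoplus H^1(\mathcal O_{F_j})$, a sum of lines. By (4.1), $G$ preserves $F_1$ and acts trivially on $H^1(\mathcal O_{F_1})$.

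Choose a coordinate $t$ on the base which is an eigenfunction for $G$ and vanishes at $f(F_1)$. The fibre of $\mathcal L^{-1}$ at $t=0$ surjects onto $H^1(\mathcal O_{F_1})$, so $G$ acts trivially on it. Let $\alpha$ be a section of $\mathcal L$ with a double zero at $t=\infty$. It is an eigenvector and is non-zero at $t=0$, so it is invariant. Since $\theta$ is a constant multiple of $dt\otimes\alpha$, the character of $t$ is $\epsilon$.

Now $g_2=A(t)\alpha^4$ and $g_3=B(t)\alpha^6$, where $A$ and $B$ are invariant polynomials of degree at most $12<m$. So they are constant. This contradicts minimality at $t=\infty$. ∎

**5.2 Lemma.** *Suppose $K^2\le1$. If an irreducible curve $R$ is fixed pointwise by some $g\ne1$, then $R$ is rational and $R^2\le-2$.*

*Proof.* Suppose $R$ has positive genus, and let $\Gamma$ be its $G$-orbit. This is smooth, as it lies in $W^g$. Since $q=0$, we have $M(\Gamma)=H^0(K_\Gamma)\ne0$. So by (4.1) there is a non-zero invariant form $\xi\in H^0(K+\Gamma)$.

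For this form $i=1\ne m$, so the hypothesis of (3.1) must fail. Thus some $F$ with $\ell_F(\xi)=0$ lies over a curve $E\subset X$ with $c_E=1$. By (2.1.3–4), $F$ is a component of $\Gamma$, and so $r(F)\ge2$. Then $\ell_E(\omega)>m$ by (3.0.1), and hence $\ell_F(\theta)>2$.

It follows that $C\ge2R$. In particular $W$ is not a K3 surface, so it is of general type by (5.1). Then $K\cdot R\ge1$, because $R$ is not rational, and $K^2=K\cdot C\ge2$. This is a contradiction.

Thus $R$ is rational, and $R^2=-2-K\cdot R\le-2$. ∎

When $m$ is even, we write $\iota$ for the involution in $G$.

**5.3 Lemma.** *Suppose $W$ is a K3 surface and $m$ is even. Then $W^\iota$ is a disjoint union of at most $12-m/2$ smooth rational curves.*

*Let $g\in G$ have even order $n>2$, and put $\zeta=\epsilon(g)$. If $g$ preserves a component $R$ of $W^\iota$, it acts on $R$ by $z\mapsto\lambda z$ with $\lambda^{n/2}=1$, and we put $u_R=\lambda+\lambda^{-1}$. Then*
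$$\sum_{g(R)=R}\frac1{\zeta+\zeta^{-1}-u_R}=1.$$

*Proof.* As $\theta$ has no zeros, the differential of any element of $G$ at a fixed point has determinant given by $\epsilon$. In particular $\iota$ has no isolated fixed points. The first claim now follows from (5.2) and (4.3), since $\dim T=22-m$.

We have $W^g\subset W^\iota$. If $\lambda\ne1$, then $g$ has two fixed points on $R$, with eigenvalues $(\lambda,\zeta/\lambda)$ and $(1/\lambda,\zeta\lambda)$. Together they contribute
$$\frac{1+\zeta}{(1-\zeta\lambda)(1-\zeta/\lambda)}=\frac{1+\zeta^{-1}}{\zeta+\zeta^{-1}-u_R}$$
to (2.2.2). If $\lambda=1$, then $R$ is a fixed $(-2)$-curve, and its contribution is given by the same formula. The left side of (2.2.2) is $1+\zeta^{-1}\ne0$. ∎

## §6 $m\ge20$

The goal of this section is:

**6.1 Proposition.** *The case $m\ge20$ does not occur.*

Suppose it does. By (4.2) and (3.4.1),
$$p=1,\qquad \dim T=22-m-K^2\ge0 .$$
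So there are six possibilities for $(m,K^2)$. In each of them the left side of (2.2.2) is $1+\overline{\epsilon(g)}$.

If $m$ is even, let $R$ be the one dimensional part of $W^\iota$. For $\iota$, (2.2.2) reads $0=\frac14(e(W^\iota)+R^2)$. So by (4.3),
$$R^2=-2-\operatorname{tr}(\iota\,|\,T).\tag{6.1.1}$$

### 6.2 $(m,K^2)=(22,0)$, $(21,1)$ or $(20,2)$

Here $T=0$, so $H^2(W,\mathbb Q)^G$ is spanned by an ample class. Thus no $G$-invariant divisor has negative self-intersection. For even $m$ this contradicts (6.1.1).

For $m=21$, take $g$ of order three. By (5.2), $W^g$ contains no curve, so by (4.3) it consists of two points. Each contributes a term of absolute value $1/3$ to (2.2.2). But the left side has absolute value $1$. ∎

### 6.3 $(m,K^2)=(20,1)$

Here $\dim T=1$. As $\iota$ is a square in $G$, it acts trivially on $T$. So $e(W^\iota)=3$ and $R^2=-3$. By (5.2), $R$ is a single rational curve, and $W^\iota=R\sqcup\{x\}$ for a point $x$.

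Take $g$ of order four. The left side of (2.2.2) is $1\pm\sqrt{-1}$. The eigenvalues of $g$ at $x$ have order four, so the term from $x$ has absolute value $1/2$.

If $g$ acts non-trivially on $R$, it has two fixed points there, each with eigenvalues $-1$ and $\pm\sqrt{-1}$. The right side of (2.2.2) then has absolute value at most $\frac12+\frac1{\sqrt2}<\sqrt2$.

If $g$ fixes $R$ pointwise, the term from $R$ has real part $\frac12-\frac32=-1$. The right side then has real part at most $-\frac12$. Both cases are impossible. ∎

### 6.4 $(m,K^2)=(20,0)$

By (5.1), $W$ is a K3 surface. Apply (5.3) to a generator of $G$. The sum has at most two terms, and each $u_R$ is one of
$$\pm2,\qquad(\pm1\pm\sqrt5)/2.$$
The number $c=\zeta+\zeta^{-1}$ does not lie in $\mathbb Q(\sqrt5)$, although $c^2$ does. So there must be exactly two terms, and
$$2c-u_1-u_2=c^2-(u_1+u_2)c+u_1u_2 .$$
Comparing coefficients of $c$ gives $u_1+u_2=-2$. No pair of values from the list has this sum. ∎

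### 6.5 $(m,K^2)=(21,0)$

Again $W$ is a K3 surface. Now $T$ is trivial of dimension one, so $e(W^g)=3$ for all $g\ne1$. Choose the generator $\sigma$ with $\epsilon(\sigma)=\zeta=\exp(2\pi\sqrt{-1}/21)$, and put $\rho=\zeta^7$.

Suppose $\sigma^7$ has $s$ isolated fixed points and $t$ fixed curves. The curves are rational by (5.2), so $s+2t=3$. In (2.2.2), each point contributes $-\rho/3$, each curve contributes $\rho/3$, and the left side is $-\rho$. So $s-t=3$. Hence $s=3$ and $t=0$.

Since $e(W^\sigma)=3$, the fixed locus of $\sigma$ consists of the same three points. At each of them the eigenvalues are $\zeta^a$ and $\zeta^{1-a}$, with $a\equiv2 \pmod 3$. Exchanging the eigenvalues if necessary, we may take $a\in\{2,5,8,11\}$. With $\beta=\pi/21$, (2.2.2) becomes
$$2\cos\beta=\sum_{j=1}^3\frac1{2\cos\beta-2\cos((2a_j-1)\beta)}.$$
The left side is $1.977\ldots$. For $a=2,5,8,11$, the term on the right is
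$$5.69\ldots,\qquad0.652\ldots,\qquad0.310\ldots,\qquad0.251\ldots$$
respectively. So the sum is either greater than $5$ or less than $1.96$. This contradiction completes the proof of (6.1). ∎

## §7 $m=16$

The only positive integer at most $19$ which does not divide $N$ is $16$. So for (1.1.3) we need:

**7.1 Proposition.** *If $m=16$, then $W$ is of general type and $V_N\ne0$.*

*Proof.* Suppose first that $W$ is a K3 surface. By (5.3), $W^\iota$ has at most four components. Choose the generator $\sigma$ with $\epsilon(\sigma)=\exp(2\pi\sqrt{-1}/16)$, and apply (5.3) to $\sigma^2$. Let $a,b,c$ count the preserved components with $u_R=2,0,-2$ respectively. Then
$$1=\frac a{\sqrt2-2}+\frac b{\sqrt2}+\frac c{\sqrt2+2}=(c-a)+\frac{b-a-c}{\sqrt2}.$$
So $c=a+1$ and $b=2a+1$. As $a+b+c\le4$, we get $a=0$ and $b=c=1$.

At most two components remain. They are permuted by $\sigma$, and so would be preserved by $\sigma^2$. Hence there are none. Now apply (5.3) to $\sigma^4$. The two components have $u_R=-2$ and $u_R=2$, which gives $\frac12-\frac12=1$. This is absurd, so $W$ is of general type by (5.1).

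By Bombieri's theorem [Bo73], $|5K|$ defines a birational map. So there is an eigenform $\xi\in H^0(5K)$ such that $\xi/\theta^5$ is not invariant. For some $j\in\{1,2,4,8\}$, the function $(\xi/\theta^5)^j$ has character $\epsilon^8$. As $N\equiv8\pmod{16}$, the holomorphic form
$$\eta=\xi^j\theta^{N-5j}$$
is invariant. It is therefore a rational $N$-canonical form on $X$.

We check that $\eta\in V_N$. Let $F$ lie over a curve $E\subset X$.

- If $E\subset D$, we need only $\ell_E(\eta)\ge0$, which holds since $\eta$ is holomorphic on $W$.
- If $E\not\subset D$ and $\ell_E(\omega)=16$, then $r(F)=1$. So $\ell_E(\eta)=\ell_F(\eta)\ge N$.
- Otherwise $\ell_E(\omega)\ge17$, and $\ell_E(\eta)\ge\frac{17}{16}(N-40)\ge N$. ∎

## §8 Proof of (1.1) and corollaries

*Proof of (1.1).* By (1.0), (1) implies (2) and (3). Conversely, suppose (1) fails. By (1.0) there is a least $m>0$ with $P_m(U)\ne0$. If $\dim U\le 1$, then $m=1$. If $U$ is a surface, then $m\le19$ by (6.1), so (2) fails. If $m\ne16$, then $m$ divides $N$, so $P_N(U)\ne0$. If $m=16$, the same holds by (7.1). So (3) fails.

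For optimality we use the surfaces of (9.1) below. The one with $m=19$ shows that the bound in (2) cannot be lowered. If $N'$ is not a multiple of $N$, then one of $5,7,8,9,11,13,17,19$ does not divide $N'$. The corresponding surface has $P_{N'}=0$, but by (1.0) it is not dominated by images of $\mathbb A^1$. Finally, if $N$ divides $N'$, then $P_{N'}=0$ implies $P_N=0$. ∎

*Proof of (1.2).* By the minimal model program and abundance for log canonical surfaces (see [Fu12]), some positive multiple of $K_S+\Delta$ has a non-zero section. Let $X\to S$ be a log resolution. Let $\Delta_X$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Since $(S,\Delta)$ is log canonical,
$$H^0(X,\lfloor i(K_X+\Delta_X)\rfloor)=H^0(S,\lfloor i(K_S+\Delta)\rfloor)\quad\text{for all }i>0 .$$
Now apply (3.5), and (6.1) when $\Delta$ is reduced.

The bound $19$ is attained by (9.1). The bound $66$ is attained by any klt Calabi–Yau surface pair with standard coefficients and index $66$. Such a pair is given in [ETW22, §3]. ∎

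*Proof of (1.3).* By (1.2), no positive multiple of $K_S+\Delta$ has a non-zero section. Under this hypothesis, [KM99, (1.5)] gives the covering family. ∎

*Proof of (1.4).* This is [Zhu14, Theorem 1.2], except that there all the log plurigenera are required to vanish. Apply (1.0) and (1.1). ∎

## §9 Surfaces with few pluricanonical forms

This section is independent of §3–8. Calabi–Yau surfaces of large prime index are well known, see [Zh91] and [ETW22]. We give one construction covering all the indices we need. It uses blow ups of four lines, as in [AL19].

**9.1 Proposition.** *For each $m\in\{5,7,8,9,11,13,17,19\}$ there is a smooth quasi-projective surface $U$ such that $P_i(U)=1$ when $m$ divides $i$, and $P_i(U)=0$ otherwise.*

*Proof.* Each row of the table gives integers $n_j,d_j$, a map $s$ from $\{1,2,3,4\}$ to itself, and rational numbers $w_j$. They satisfy
$$\sum n_j=m,\qquad \gcd(n_j)=1,\qquad d_jn_j+n_{s(j)}=m,\qquad d_jw_j+\sum_{s(k)=j}w_k=1 .$$
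The last column is explained below.

| $m$ | $(n_j)$ | $(s(j))$ | $(d_j)$ | $(w_j)$ | $\gamma^2$ |
|---|---|---|---|---|---|
| 5 | (1,1,1,2) | (4,1,2,3) | (3,4,4,2) | (5,4,3,7)/19 | 88/361 |
| 7 | (1,1,3,2) | (4,1,2,3) | (5,6,2,2) | (3,2,5,7)/17 | 72/289 |
| 8 | (1,2,2,3) | (2,3,2,3) | (6,3,3,2) | (2,3,1,6)/12 | 1/12 |
| 9 | (1,2,3,3) | (3,4,4,3) | (6,3,2,2) | (1,2,2,1)/6 | 1/9 |
| 11 | (1,5,2,3) | (4,1,2,3) | (8,2,3,3) | (1,5,3,4)/13 | 36/169 |
| 13 | (1,3,5,4) | (4,1,2,3) | (9,4,2,2) | (1,2,3,5)/11 | 28/121 |
| 17 | (2,3,7,5) | (4,1,2,3) | (6,5,2,2) | (1,1,2,3)/7 | 12/49 |
| 19 | (3,4,5,7) | (4,1,2,3) | (4,4,3,2) | (1,1,1,2)/5 | 6/25 |

Take four general lines $L_1,\dots,L_4\subset\mathbb P^2$. For each $j$, blow up $d_j$ times over $L_j\cap L_{s(j)}$, always on the strict transform of $L_j$. When $s(s(j))=j$, the sequences for $j$ and $s(j)$ share their first blow up. Call the result $\pi:X\to\mathbb P^2$, and let $H$ be the pullback of a line.

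Let $E_j$ be the last exceptional curve of the $j$-th sequence, and let $B$ be the reduced total transform of the four lines. Put
$$D=B-\sum E_j,\qquad U=X\setminus D.$$

Only nodes have been blown up, so $K_X+B\sim H$. The multiplicity of $E_j$ in $\pi^*(\sum n_kL_k)$ is $d_jn_j+n_{s(j)}=m$. Hence
$$Z=\pi^*\Big(\sum n_kL_k\Big)-m\sum E_j$$
is a member of $|m(K_X+D)|$, supported on $D$.

Let $A_j$ be the sum of the total transforms of the $d_j$ exceptional curves in the $j$-th sequence. It has degree $d_j$ on the strict transform of $L_j$, and degree $1$ on that of $L_{s(j)}$. It has degree zero on every other component of $D$. So the class
$$\gamma=H-\sum w_jA_j$$
is orthogonal to every component of $D$. Its self-intersection is
$$\gamma^2=1-\sum_j d_jw_j^2-\sum_{s(s(j))=j}w_jw_{s(j)} .$$
This is the last column of the table, and it is positive in each row.

Now let $Z'\in|i(K_X+D)|$. Write $mZ'-iZ=Z_+-Z_-$, with $Z_\pm$ effective and without common components. Then $Z_+\sim Z_-$, so $Z_-^2=Z_+\cdot Z_-\ge0$. Also $Z_-$ is supported on $D$, so $Z_-\cdot\gamma=0$. By the Hodge index theorem $Z_-=0$, and hence $Z_+=0$.

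Thus $mZ'=iZ$, so $Z'$ is unique. Comparing coefficients along the lines shows that $m$ divides every $in_j$, and hence divides $i$. Conversely, if $m$ divides $i$, then $(i/m)Z\in|i(K_X+D)|$. ∎
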